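\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
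\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Acc}{Acc}

\begin{document}

\title[Degenerate diffusions without bracket conditions]{Long-time behaviour of degenerate diffusions without bracket conditions: invariant leaves, deterministic factors and basins of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behaviour of non-explosive stochastic differential equations on $\R^N$ with smooth, arbitrarily degenerate coefficients. We assume neither H\"ormander's condition, nor the UFG condition, nor any other condition on Lie brackets. i) The vector fields determine a family of disjoint immersed submanifolds, the leaves, such that the noise acts along the leaves and the motion across them is that of an ODE. Every invariant measure is carried by the leaves and is absolutely continuous along them. ii) The only obstruction to mixing is a deterministic flow, possibly periodic or chaotic, generated by the first integrals of the associated control system. Relative to this flow, the transition probabilities converge in total variation exactly when the conditional measures charge leaves. iii) We deduce a necessary and sufficient condition for convergence in total variation from every initial point. iv) Under a logarithmic moment bound, an ergodic measure with a negative Lyapunov exponent transverse to the leaves and to the drift has an open basin of attraction, which we determine exactly.

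\smallskip
\noindent{\sc AMS Classification (MSC 2020).} 60H10, 60H07, 37A25, 37H15, 93B05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and scope of the paper}
Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$ and let $X_t$ solve the Stratonovich stochastic differential equation (SDE)
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{i=1}^dV_i(X_t)\circ dB^i_t ,
\end{equation}
driven by independent Brownian motions. We write $p_t^x$ for the law of $X_t$ when $X_0=x$, and $\cP_tf(x)=\int f\,dp^x_t$ for the semigroup. We ask what the invariant measures of \eqref{SDE} look like, in what sense the process converges to them, and from which initial data.

Under H\"ormander's condition the answers are classical: the ergodic measures have densities and sit on the invariant sets of the associated control system \cite{IK,AK,Kli}. Cass, Crisan, Dobson and Ottobre \cite{CCDO} set out to build a theory beyond this case. They work under the UFG condition, which requires the brackets of the fields to be finitely generated. The brackets then span an integrable distribution $\hat\Delta$, the noise acts along its integral manifolds, and the motion across these manifolds is an ODE. They prove convergence in law and identify basins of attraction under further hypotheses. The main ones are an ``obtuse angle condition'', which makes derivatives of $\cP_tf$ decay, and convergence of the ODE to a rest point. They leave the periodic and chaotic cases open, and they stress the lack of general criteria for basins of attraction.

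Other theories that dispense with a global H\"ormander condition also start from a geometric structure given in advance. This may be a foliation \cite{Gar,Kai,DK}, or a family of invariant faces or subspaces \cite{HN,Ben,BRY,BBP}. General smooth fields come with no such structure. Their brackets need not be integrable, the orbits of Sussmann \cite{Sus} may have the wrong dimension, and $p_t^x$ may have fractal components (Example \ref{ex:fractal}). We show that these obstacles disappear in equilibrium. The paper makes two main points.

\medskip
{\bf i)} The splitting into an ODE and a non-degenerate noise does not need the UFG condition. It holds for \emph{every} smooth SDE, almost everywhere with respect to \emph{every} invariant measure. The deterministic part is the only obstruction to mixing.

\medskip
{\bf ii)} A single Lyapunov exponent, transverse to this splitting, gives a general criterion for an equilibrium to be attracting. The basin of attraction can then be read off the control system.

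\subsection{Main Results}
Let $J_s$ be the Jacobian of the stochastic flow and let $E_t$ be the span of the vectors $J_s^{-1}V_i(X_s)$ with $s\le t$ and $i\ge1$. Thus $J_tE_t$ is the range of the Malliavin matrix. Let $\rho(x)$ be the largest dimension that $E_t$ can have when $X_0=x$, over all times and all driving paths. This number takes over the role of the rank of the Lie algebra. We call a point \emph{regular} if it is the end of a path along which $\rho$ stays constant and $E_t$ attains this largest dimension.

\emph{Structure.} Theorem \ref{thm:leaves} shows that the regular points are partitioned into immersed submanifolds, the \emph{leaves}. A process started on a leaf has, locally, the form ``ODE+SDE''. Theorem \ref{thm:paths} says that, from any initial point, a path either becomes regular or accumulates only at points of smaller rank. The central result is Theorem \ref{thm:structure}: \emph{every invariant measure is carried by the leaves and is absolutely continuous along them}. In addition, every flow of the control system maps an invariant measure to a measure that is absolutely continuous with respect to it (Theorem \ref{thm:quasi}).

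\emph{Convergence.} For an ergodic measure, the measurable first integrals of the control system define a deterministic flow. Theorem \ref{thm:conv} shows that the diffusion is mixing relative to this flow, whatever its dynamics, and determines when the convergence holds in total variation. In particular, an equilibrium attracts almost all of its own points in total variation if and only if it lives on a single leaf (Corollary \ref{cor:harris}). Convergence in total variation from every point holds if and only if the laws are tight and some point with $\rho=N$ is accessible from everywhere (Corollary \ref{cor:converse}). Conditions of this kind were known to be sufficient \cite{AK,Shi}; the new part is their necessity.

\emph{Basins of attraction.} Let $\lambda^\perp(\mu)$ be the top Lyapunov exponent modulo the leaves and the drift. If $\lambda^\perp(\mu)<0$ and a logarithmic moment is finite, then the empirical measures converge to $\mu$ with positive probability exactly from those points from which all of $\supp\mu$ is accessible (Theorem \ref{thm:basin}). If every ergodic measure is of this kind and the empirical measures are tight, then almost every path from every point selects one of them (Theorem \ref{thm:global}).

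The structure theorem rests on three observations. First, once $E_t$ has maximal dimension, the endpoint map has locally constant rank on path space, so its image is a manifold. Second, the tangent space of this manifold is built from the past, yet by maximality it already contains every direction that the future can produce. It therefore depends only on the present position, and this makes the manifolds fit together. Third, recurrence forces the maximal dimension to be attained.

Several tools are borrowed. Maximal rank arguments go back to Krener \cite{Kre} and Sussmann \cite{Sus}, and the reduction to finitely many noise coordinates is used in \cite{AKSS,Shi}. The Hilbert space step in Theorem \ref{thm:conv} is due to Foguel \cite{Fog}, and the total variation step is a conditional zero--two argument in the spirit of Tong and van Handel \cite{TvH}. For Brownian motion along a given foliation, mixing was studied by Kaimanovich \cite{Kai}. The coupling of Section \ref{sec:basins} uses the regularised control of Hairer and Mattingly \cite{HM} and a finite-dimensional change of the noise as in \cite{KNS}; a localised coupling of this type appears in \cite{PR}. Attraction by negative exponents is known for random diffeomorphisms \cite{LJ}, transversely conformal foliations \cite{DK} and invariant faces \cite{HN,BRY}.

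\subsection{Organisation of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} fix notation and assumptions. Section \ref{sec:geom} constructs the leaves and Section \ref{sec:inv} relates them to invariant measures. Section \ref{sec:factor} treats convergence and Section \ref{sec:basins} treats basins of attraction. The longer proofs are collected in Appendix \ref{app}.

\section{Notation}\label{sec:notation}
A \emph{control} is a Lipschitz path $u:[0,t]\to\R^d$. A \emph{control flow of duration $t$} is the time-$t$ map $g$ of the equation
\begin{equation}\label{control}
\dot x=V_0(x)+\sqrt2\sum_{i=1}^dV_i(x)\,\dot u^i .
\end{equation}
The zero control gives the flow $\phi_t$ of $V_0$. We write $g^*W=(Dg)^{-1}\,W\circ g$ for the pull-back of a vector field. The \emph{accessible set} $\Acc(x)$ is the closure of the set of points $g(x)$, where $g$ ranges over all control flows.

We write $\PP_x$ and $\PP_\mu$ for the law of the process with a given initial point or distribution, and $\mu\cP_t$ for its law at time $t$. Invariant measures are probability measures, and \emph{ergodic} means extremal. For measures, $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. The Riemannian volume of a submanifold $D$ is $\vol_D$; in dimension zero it is the counting measure.

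\section{Preliminaries and Assumptions}\label{sec:prelim}

\subsection{Assumptions}
\begin{hypothesis}\label{SA} The following are in force throughout.
\begin{enumerate}[label=\textbf{[SA.\arabic*]}]
\item The fields $V_0,\dots,V_d$ are $C^\infty$.
\item Solutions of \eqref{SDE} and of \eqref{control} do not explode in forward time.
\end{enumerate}
\end{hypothesis}
Smooth, globally Lipschitz fields satisfy Hypothesis \ref{SA}. Equations on compact manifolds are covered by embedding the manifold and extending the fields.

\subsection{The solution as a function of the noise}
Fix $\alpha\in(1/3,1/2)$. Let $\Omega_t$ be the closure of the smooth paths $[0,t]\to\R^d$, started at $0$, in the $\alpha$-H\"older rough path metric. We use the following standard facts; see \cite{FV}, and localise with a cut-off.
\begin{enumerate}[label=\textbf{[F.\arabic*]}]
\item\label{F1} $\Omega_t$ is Polish and contains the controls. The law $\W$ of the Stratonovich Brownian rough path charges every non-empty open set.
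\item\label{F2} Concatenation $(\omega,\omega')\mapsto\omega*\omega'$ and translation $(\omega,h)\mapsto\omega+h$ by a control are continuous. Almost surely, the lift of $B+h$ is the translate of the lift of $B$, for all controls $h$. By the Cameron--Martin theorem, translations therefore preserve $\W$-null sets.
\item\label{F3} The pairs $(x,\omega)$ for which \eqref{control}, driven by $\omega$, has a solution $\Phi_s(x,\omega)$ on $[0,t]$ form an open set $\cD_t$. Solutions are unique, forwards and backwards in time. They are smooth in $x$, with derivatives continuous in $(s,x,\omega)$, and the Jacobian $J_s$ is invertible. For Brownian $\omega$ one has $\Phi_s(x,\omega)=X_s$.
\end{enumerate}
Parameters can be appended to the state. So \ref{F3} also gives smooth dependence on $\xi$ when the driver is $\omega+h_\xi$, where $h_\xi=\sum_j\xi_je_j$ for finitely many smooth paths $e_j$. The derivative in the direction $h$ is
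\begin{equation}\label{duhamel}
\partial_h\Phi_t=\sqrt2\,J_t\sum_{i=1}^d\int_0^tJ_s^{-1}V_i(\Phi_s)\,dh^i_s .
\end{equation}
By \ref{F1} and \ref{F3}, the process started at $x$ stays in $\Acc(x)$. The probability that it visits an open set $O$ is lower semicontinuous in $x$, and it is positive if and only if $O$ meets $\Acc(x)$.

\section{Geometry of the noise}\label{sec:geom}

\subsection{Global results}
For $(x,\omega)\in\cD_t$ put
\[
E_t(x,\omega)=\operatorname{span}\{J_s^{-1}V_i(\Phi_s(x,\omega)):\ 0\le s\le t,\ 1\le i\le d\}.
\]
By \eqref{duhamel}, $J_tE_t$ is the set of derivatives $\partial_h\Phi_t$ with $h$ smooth. The dimension of $E_t$ is lower semicontinuous on $\cD_t$, and
\begin{equation}\label{cocycle}
E_{t+s}(x,\omega*\omega')=E_t(x,\omega)+J_t^{-1}E_s(\Phi_t(x,\omega),\omega').
\end{equation}

\begin{definition}
The \emph{rank} $\rho(x)$ is the maximum of $\dim E_t(x,\omega)$ over all $t>0$ and all $\omega$. The space $\Delta(x)$ is the sum of all the spaces $E_t(x,\omega)$. A pair $(x,\omega)\in\cD_t$ is \emph{saturated} if $\dim E_t(x,\omega)=\rho(x)$. A point $z$ is \emph{regular} if $z=\Phi_t(x,\omega)$ for a saturated pair with $\rho(z)=\rho(x)$. The set of regular points is denoted by $\cR$.
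\end{definition}
By continuity, it suffices to use smooth controls in the definitions of $\rho$ and $\Delta$. Hence $\Delta$ is the distribution spanned by the smooth fields $g^*V_i$, with $g$ a control flow and $i\ge1$. The set $\cR$ is analytic, and so universally measurable.

\begin{lemma}\label{lem:basic}
The function $\rho$ is lower semicontinuous. Let $(x,\omega)\in\cD_t$ and $z=\Phi_t(x,\omega)$.
\begin{enumerate}[i)]
\item We have $\rho(z)\le\rho(x)$ and $\Delta(z)\subseteq J_t\Delta(x)$.
\item If $(x,\omega)$ is saturated, so is every extension $(x,\omega*\omega')$. If moreover $\rho(z)=\rho(x)$, then $\Delta(z)=J_tE_t(x,\omega)$.
\item We have $J_t^{-1}V_0(z)-V_0(x)\in\Delta(x)$. The brackets $[V_0,g^*V_i]$ belong to $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Semicontinuity is clear, and i) follows from \eqref{cocycle}. If $(x,\omega)$ is saturated, the second summand in \eqref{cocycle} is contained in the first. Hence extensions are saturated and $\Delta(z)\subseteq J_tE_t$. Since $\dim\Delta(z)\ge\rho(z)$, we get ii).

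The maps $g\circ\phi_s$ and $\phi_s\circ g$ are control flows for $s\ge0$. Differentiating the corresponding pull-backs of $V_i$ at $s=0$ shows that $[V_0,g^*V_i]$ and $g^*[V_0,V_i]$ belong to $\Delta$. For a smooth control $u$ with flow $g_s$ we then have $\frac d{ds}g_s^*V_0=\sqrt2\sum_i\dot u^i_s\,g_s^*[V_i,V_0]\in\Delta$. This gives iii) for smooth drivers, and by continuity for all drivers.
\end{proof}

\begin{note}
Differentiating $g^*V_i$ in the switching times of piecewise linear controls shows that $\Delta$ contains the bracket distribution $\hat\Delta$ of \cite{CCDO}. Under the UFG condition $\hat\Delta$ is invariant under control flows, so $\Delta=\hat\Delta$. In general $\Delta$ is larger than $\hat\Delta$, and it is not integrable everywhere.
\end{note}

\subsection{Local considerations: discs and leaves}
The next statement is a constant rank theorem on path space.

\begin{prop}\label{prop:disc}
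Let $(x,\omega_0)\in\cD_t$ be saturated and let $r=\rho(x)$. There are an open neighbourhood $\cU$ of $\omega_0$ and an embedded $r$-dimensional submanifold $D$ with the following properties.
\begin{enumerate}[i)]
\item $\Phi_t(x,\omega)\in D$ for every $\omega\in\cU$.
\item $D$ is parametrised diffeomorphically by $\xi\mapsto\Phi_t(x,\omega_0+h_\xi)$, with $\xi$ in a neighbourhood of $0$ in $\R^r$. The pairs $(x,\omega_0+h_\xi)$ are saturated, and the corresponding tangent spaces of $D$ are $J_tE_t(x,\omega_0+h_\xi)$.
\item $\vol_D\ll p_t^x$, and the image of $\W|_{\cU}$ under $\Phi_t(x,\cdot)$ is absolutely continuous with respect to $\vol_D$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{app:geom}.
\end{proof}

We call $D$ a \emph{disc issued from $x$ at time $t$}. On $D$ we have $\rho\le r$, so the set $D^\circ=D\cap\{\rho=r\}$ is open in $D$. It consists of regular points, and $T_zD=\Delta(z)$ for $z\in D^\circ$, by Lemma \ref{lem:basic} ii). A \emph{plaque} is a connected open subset of a set $D^\circ$.

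\begin{theorem}\label{thm:leaves}
The set $\cR$ is partitioned into connected immersed submanifolds, called leaves, in which the plaques are open. Let $z\in\cR$ and let $S_z$ be its leaf.
\begin{enumerate}[i)]
\item The leaf $S_z$ has dimension $\rho(z)$ and is an integral manifold of $\Delta$. The fields $V_1,\dots,V_d$ are tangent to it. The drift $V_0$ is tangent to it either everywhere or nowhere.
\item Fix $t>0$. On the open set of those $\omega$ for which $\rho(\Phi_t(z,\omega))=\rho(z)$, the point $\Phi_t(z,\omega)$ is regular and its leaf is a locally constant function of $\omega$. In particular, only countably many leaves occur. On this set,
\begin{equation}\label{transport}
J_t\Delta(z)=\Delta(\Phi_t),\qquad J_tV_0(z)-V_0(\Phi_t)\in\Delta(\Phi_t).
\end{equation}
\item \textup{(ODE+SDE)} Let $X_0=z$. Then $X_t=\phi_t(\mathcal Z_t)$ up to a positive stopping time, where $\mathcal Z_t$ solves $d\mathcal Z_t=\sqrt2\sum_{i\ge1}(\phi_t^*V_i)(\mathcal Z_t)\circ dB^i_t$ on the fixed manifold $S_z$.
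\end{enumerate}
\end{theorem}
\begin{proof}
Every regular point lies in a plaque. Given $z\in\cR$, choose fields $W_1,\dots,W_r$ of the form $g^*V_i$ which are a basis of $\Delta(z)$. Every plaque through $z$ is tangent to these fields. It therefore contains the points $e^{s_1W_1}\cdots e^{s_rW_r}z$ for small $s$, and these points fill a neighbourhood of $z$ in it. So any two plaques through $z$ agree near $z$. The plaques thus form an atlas on $\cR$, and we define the leaves to be the connected components of the resulting manifold.

Since $[W_j,V_0]$ is tangent to $S_z$, the flow of $W_j$ transports $V_0$ to itself modulo $TS_z$. The set where $V_0$ is tangent is therefore open, as well as closed, in $S_z$. This proves i).

For ii), write $z=\Phi_T(x,\omega_0)$ as in the definition of a regular point, and apply Proposition \ref{prop:disc} to the saturated pair $(x,\omega_0*\omega)$. Then \eqref{transport} follows from Lemma \ref{lem:basic} by counting dimensions. For iii), the fields $\phi_t^*V_i$ with $t\ge0$ belong to $\Delta$, so the equation can be solved on $S_z$ up to its lifetime. By the chain rule, $\phi_t(\mathcal Z_t)$ solves \eqref{SDE}.
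\end{proof}

\begin{example}\label{ex:fractal}
The law $p^x_t$ need not be a mixture of densities on submanifolds. Let $\gamma$ be a smooth increasing function with $\gamma(0)=0$, whose derivative is bounded and vanishes exactly on a Cantor set $K$ of positive length. In coordinates $(\tau,x,y)$ take
\[
V_0=\partial_\tau,\qquad V_1=\psi_1(\tau)\big(\partial_x+\gamma'(x)\partial_y\big)+\psi_2(\tau)\partial_x ,
\]
with non-zero bump functions $\psi_1,\psi_2$ supported in $(0,1)$ and $(1,2)$. Starting from the origin, $X_2=(2,G_1+G_2,\gamma(G_1))$ for independent Gaussian variables $G_1,G_2$. The part of the law coming from $\{G_1\in K\}$ has positive mass, lives on a planar set of zero area, and charges no curve. Here $\hat\Delta$ has dimension at most $1$, while $\rho(0)=2$.

Orbits, on the other hand, can be too large. On $\R^2$ let $V_0=-\sin x\,\partial_x$, $V_1=\cos x\,\partial_x$ and $V_2=\psi(x)\partial_y$, with a non-zero bump function $\psi$ supported in $(2,3)$. The plane is a single orbit, but every segment $[-\pi/2,\pi/2]\times\{y\}$ carries an invariant measure.
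\end{example}

\section{Qualitative results on paths and invariant measures}\label{sec:inv}

The first result holds for every initial point. It extends the monotonicity of the rank found in \cite{CCDO} under the UFG condition.

\begin{theorem}\label{thm:paths}
For every $x$, the following holds $\PP_x$-almost surely. The rank $\rho(X_t)$ is non-increasing, so it equals a constant $\rho_\infty$ from some time $s_0$ on. Moreover, either every limit point of $X_t$ as $t\to\infty$ has rank smaller than $\rho_\infty$, or for all large $t$ the pair formed by $X_{s_0}$ and the noise on $[s_0,t]$ is saturated, and $X_t\in\cR$.
\end{theorem}
\begin{proof}
Monotonicity is Lemma \ref{lem:basic} i). Consider the countably many triples $(O,n,r)$, with $O$ a rational ball and $n,r$ integers, such that $\inf_{y\in\bar O}\PP_y(\dim E_n\ge r)>0$. Apply the strong Markov property and the conditional Borel--Cantelli lemma to each triple. Almost surely, if the path visits $O$ at arbitrarily late times, then there are arbitrarily late intervals $[s,s+n]$ over which the space $E$ has dimension at least $r$.

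Limit points have rank at most $\rho_\infty$, by semicontinuity. Suppose that a limit point $z$ has rank $\rho_\infty$. The condition $\dim E_n\ge\rho_\infty$ is open in $(y,\omega)$, so by \ref{F1} there is a triple $(O,n,\rho_\infty)$ with $z\in O$. Take an interval as above with $s\ge s_0$. By \eqref{cocycle}, the noise on $[s_0,t]$ is saturated for all $t\ge s+n$.
\end{proof}

We say that $\mu$ is \emph{absolutely continuous along the leaves} if $\mu(A)=0$ for every Borel set $A$ such that $\vol_{S_z}(A\cap S_z)=0$ for $\mu$-a.e.\ $z$. In a foliated chart, this says that the conditional measures on the plaques have densities.

\begin{theorem}\label{thm:structure}
Let $\mu$ be any invariant measure of \eqref{SDE}. Then $\mu(\cR)=1$, and $\mu$ is absolutely continuous along the leaves. Moreover, $\PP_\mu$-almost surely, $X_t\in\cR$ and $\rho(X_t)=\rho(X_0)$ for all $t\ge0$.
\end{theorem}
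\begin{proof}
Under $\PP_\mu$ the process $\rho(X_t)$ is stationary and non-increasing, hence constant. By Poincar\'e recurrence, $X_0$ is a limit point of the path. Theorem \ref{thm:paths}, with $s_0=0$, gives
\begin{equation}\label{sat}
\eps_T:=\PP_\mu\big((X_0,\omega|_{[0,T]})\text{ is not saturated}\big)\longrightarrow0\qquad\text{as }T\to\infty.
\end{equation}
Hence $\mu(\cR)=1$. By Theorem \ref{thm:leaves} ii), the path is then regular at all times.

Let $q_T^x\le p_T^x$ be the law of $X_T$ under $\PP_x$, restricted to the event of saturation. As $\Omega_T$ is separable, Proposition \ref{prop:disc} gives:
\begin{equation}\label{discs}
\text{$q^x_T$ is a countable sum of absolutely continuous measures on discs issued from $x$.}
\end{equation}
The measure $\mu-\int q_T^x\,\mu(dx)$ is positive and has mass $\eps_T$.

Now let $A$ be a Borel set which is null in $S_z$ for all $z$ outside a $\mu$-null Borel set $Z$. For $\mu$-a.e.\ $x$, the measure $p_T^x$ is carried by $\{\rho=\rho(x)\}\setminus Z$. Let $D$ be a disc issued from such an $x$ at time $T$. Each component of $D^\circ$ is a plaque, and it contains a point outside $Z$ because $\vol_D\ll p_T^x$. Thus $\vol_D(A\cap D^\circ)=0$. Since $D\setminus D^\circ$ is $p_T^x$-null, \eqref{discs} gives $q_T^x(A)=0$. Therefore $\mu(A)\le\eps_T$ for every $T$.
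\end{proof}

The support theorem passes from Brownian paths to controls for continuous observables. In equilibrium one can do the same for measurable ones.

\begin{theorem}\label{thm:quasi}
Let $\mu$ be invariant, let $f,f'$ be bounded Borel functions and let $t>0$. Then $f(X_t)=f'(X_0)$ holds $\PP_\mu$-almost surely if and only if $f\circ g=f'$ holds $\mu$-almost everywhere for every control flow $g$ of duration $t$. In particular, $g_*\mu\ll\mu$ for every control flow $g$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:geom}.
\end{proof}

\section{Long-time behaviour: the deterministic factor}\label{sec:factor}
Let $\mu$ be ergodic. By Theorem \ref{thm:structure}, $\rho$ is $\mu$-a.e.\ equal to a constant $r$. By \eqref{transport}, either $V_0\in\Delta$ almost everywhere or $V_0\notin\Delta$ almost everywhere. We say accordingly that $\mu$ is of \emph{tangent} or of \emph{transverse} type. When convenient, we extend the stationary process to all $t\in\R$.

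\begin{definition}
A \emph{first integral} is a family $(f_s)_{s\in\R}$ of uniformly bounded Borel functions such that $f_{s+t}\circ g=f_s$ holds $\mu$-a.e., for all $s\in\R$, all $t\ge 0$ and all control flows $g$ of duration $t$. We denote by $\cI$ the $\sigma$-algebra generated by the first integrals and the $\mu$-null sets.
\end{definition}

\begin{prop}\label{prop:factor}
A function $f$ is $\cI$-measurable if and only if, for every $t\in\R$, the variable $f(X_0)$ is almost surely a function of $X_t$. There are an ergodic measure-preserving flow $(\theta_t)_{t\in\R}$ on a standard probability space $(Y,\nu)$ and a map $\pi:\R^N\to Y$ generating $\cI$, such that $\pi_*\mu=\nu$ and, for every $t\ge0$,
\begin{equation}\label{factor}
\pi(X_t)=\theta_t\pi(X_0)\quad\PP_\mu\text{-a.s.},\qquad\qquad\pi\circ\phi_t=\theta_t\circ\pi\quad\mu\text{-a.e.}
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:quasi}, $(f_s)$ is a first integral if and only if $f_s(X_s)=f_0(X_0)$ almost surely for each $s$. This gives the first claim. The maps $f_0\mapsto f_{-t}$ form a group of $\mu$-preserving automorphisms of the algebra $L^\infty(\cI)$. For $t\ge0$ they coincide with $\cP_t$, so the group is continuous in $L^2(\mu)$ and ergodic. By Mackey's theorem \cite{Mac}, such a group is induced by a measurable flow on a standard probability space. The second identity in \eqref{factor} follows from the first by Theorem \ref{thm:quasi}.
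\end{proof}

Thus $\theta_t$ is a factor both of the SDE and of the ODE $\dot x=V_0(x)$. It is the global, measurable counterpart of the driving ODE in \cite{CCDO}. Disintegrate $\mu=\int\mu_y\,\nu(dy)$ over $\pi$ and put $\bar f(y)=\int f\,d\mu_y$. By \eqref{factor}, for each $t$ we have $\mu_y\cP_t=\mu_{\theta_ty}$ for $\nu$-a.e.\ $y$.

\begin{theorem}\label{thm:conv}
Let $\mu$ be any ergodic measure of \eqref{SDE}.
\begin{enumerate}[i)]
\item For all $f,f'\in L^2(\mu)$,
\[
\int f'\,\cP_tf\,d\mu-\int\bar f'\,(\bar f\circ\theta_t)\,d\nu\longrightarrow0\qquad\text{as }t\to\infty.
\]
In particular, the diffusion is mixing if and only if the flow $\theta_t$ is mixing.
\item If $\mu$ is of tangent type, then $Y$ is a single point.
\item Exactly one of the following holds.
\begin{enumerate}[(A)]
\item For $\nu$-a.e.\ $y$, the measure $\mu_y$ is carried by countably many leaves and has a density on each of them. For $\mu$-a.e.\ $x$, we have $\|p_t^x-\mu_{\pi(x)}\cP_t\|\to0$.
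\item For $\nu$-a.e.\ $y$, the measure $\mu_y$ gives mass zero to every leaf. For $\mu$-a.e.\ $x$, the measures $p_t^x$ and $\mu_{\pi(x)}\cP_t$ are mutually singular for all $t$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:conv}.
\end{proof}

\begin{example}
On the two-dimensional torus let $V_0=0$ and $V_1=\partial_x+\sqrt2\,\partial_y$. The leaves are dense lines, Lebesgue measure is mixing, and (B) holds.
\end{example}

\begin{corollary}\label{cor:harris}
For an ergodic measure $\mu$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\|p_t^x-\mu\|\to0$ for $\mu$-a.e.\ $x$;
\item some leaf has positive $\mu$-measure;
\item $\mu$ is of tangent type, is carried by a single leaf, and has a density on it.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\mu$-a.e.\ $x$, the law $p_n^x$ is carried by countably many leaves, by Theorem \ref{thm:leaves} ii). So (a) implies (b). Theorem \ref{thm:conv} shows that (c) implies (a).

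Suppose that $\mu(S)>0$ for a leaf $S$. If $V_0$ were transverse to $S$, there would be a small plaque $D$ with $\mu(D)>0$ whose images $\phi_s(D)$ are pairwise disjoint for small $s\ge0$. By Theorem \ref{thm:quasi} they would all have positive mass, which is impossible. So $\mu$ is of tangent type. The stationary path then lies, at all times, in leaves to which all of $V_0,\dots,V_d$ are tangent. By the two-sided uniqueness in \ref{F3}, the set of times spent in a given leaf is open, so the path never changes leaf. Ergodicity gives $\mu(S)=1$, and Theorem \ref{thm:structure} gives the density.
\end{proof}

\begin{corollary}\label{cor:converse}
The following are equivalent:
\begin{enumerate}[(a)]
\item there is a probability measure $\mu$ such that $\|p_t^x-\mu\|\to0$ for every $x\in\R^N$;
\item the family $\{p_t^x\}_{t\ge0}$ is tight for every $x$, and some point $z$ with $\rho(z)=N$ belongs to $\Acc(x)$ for every $x$.
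\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:conv}.
\end{proof}

We now turn to time-inhomogeneous SDEs driven by an arbitrary ODE, namely
\begin{equation}\label{skew}
dZ_t=U_0(Z_t,\zeta_t)\,dt+\sqrt2\sum_{i=1}^dU_i(Z_t,\zeta_t)\circ dB^i_t,\qquad d\zeta_t=W_0(\zeta_t)\,dt,
\end{equation}
with $(Z_t,\zeta_t)\in\R^n\times\R^{N-n}$. Here $\rho\le n$. Equality holds at any point where the brackets span $\R^n\times\{0\}$, by the usual proof of H\"ormander's theorem \cite[Section 2.3]{Nua}.

\begin{corollary}
Let $\mu$ be ergodic for \eqref{skew}, and suppose that $\rho=n$ at one point of $\supp\mu$. Then alternative \textup{(A)} holds, and $\theta_t$ is a finite-to-one extension of the flow of $W_0$. This is so whether that flow is stationary, periodic or chaotic.
\end{corollary}
\begin{proof}
The set $\{\rho=n\}$ is open, so $r=n$. The coordinate $\zeta$ is $\cI$-measurable, so each $\mu_y$ lives on one fibre $\R^n\times\{\zeta\}$. Leaves of dimension $n$ are open subsets of fibres, and a fibre contains only countably many of them. This excludes (B). The measures $\mu_y$ on a given fibre are absolutely continuous and mutually singular, so the conditional measures of $\nu$ given $\zeta$ are atomic. The mass of the atom at $y$ is $\theta$-invariant, hence constant, and so the number of atoms is finite.
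\end{proof}

\section{Long-time behaviour: basins of attraction}\label{sec:basins}
Let $\mu$ be ergodic. Put $\Delta_0=\Delta+\R V_0$, and let $\Pi(x)$ be the orthogonal projection onto $\Delta_0(x)^\perp$. By \eqref{transport}, the Jacobian acts on $\R^N/\Delta_0$ along the stationary path. Its top exponent is
\[
\lambda^\perp(\mu)=\limsup_{t\to\infty}\frac1t\log\|\Pi(X_t)J_t\| .
\]
This is shift-invariant, and hence $\PP_\mu$-a.s.\ constant. It equals $-\infty$ when $\Delta_0=\R^N$.

Let $L_t(x,\omega)$ be the least $l\ge1$ such that, whenever $|y-x|<1/l$, we have $(y,\omega)\in\cD_t$ and $\sup_{s\le t}|\Phi_s(y,\omega)-\Phi_s(x,\omega)|\le l|y-x|$. This quantity is non-decreasing in $t$, is submultiplicative along paths, and bounds $\|J_t\|$.

\begin{definition}
An ergodic measure $\mu$ is \emph{stable} if $\lambda^\perp(\mu)<0$ and $\E_\mu\log L_1<\infty$.
\end{definition}

\begin{note}
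The moment condition holds if the It\^o coefficients have bounded derivatives of all positive orders. This follows from the moment bounds on derivatives of the flow \cite[Chapter 4]{Kun} and the Sobolev inequality. It also holds whenever $\mu$ has compact support, since the fields can then be cut off at distance $2$ from the support.
\end{note}

Let $A_\mu$ be the event that the empirical measures $\frac1t\int_0^t\delta_{X_s}\,ds$ converge weakly to $\mu$, and put $h_\mu(x)=\PP_x(A_\mu)$. The \emph{basin of attraction} of $\mu$ is the set $\{h_\mu>0\}$. We also set
\[
k_\mu(x)=\sup_f\ \limsup_{t\to\infty}\Big|\cP_tf(x)-\int f\,d\mu\Big| ,
\]
where the supremum is over Lipschitz functions with $|f|\le1$.

\begin{lemma}\label{lem:local}
Let $\mu$ be stable. For $\mu$-a.e.\ $x$ we have $h_\mu(y)\to1$ as $y\to x$ in $\R^N$. If $\mu$ is of tangent type, then also $k_\mu(y)\to0$.
\end{lemma}
\begin{proof}
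See Appendix \ref{app:basin}.
\end{proof}

\begin{theorem}\label{thm:basin}
Let $\mu$ be stable. Then $h_\mu$ is lower semicontinuous, and the basin of attraction of $\mu$ is the open set
\[
\{h_\mu>0\}=\{x\in\R^N:\ \supp\mu\subseteq\Acc(x)\}.
\]
If $\mu$ is of tangent type, then $\E_x[f(X_t)\mathbf 1_{A_\mu}]\to h_\mu(x)\int f\,d\mu$ for every $x$ and every bounded continuous $f$.
\end{theorem}
\begin{proof}
For $\eps\in(0,1)$ let $O_\eps$ be the interior of $\{h_\mu>1-\eps\}$. For tangent type, intersect it with the interior of $\{k_\mu<\eps\}$. By Lemma \ref{lem:local}, $\mu(O_\eps)=1$. Let $H_\eps$ be the event that the path visits $O_\eps$, and let $\tau_n$ be the first visit at a time in $2^{-n}\mathbb N$. Then $A_\mu\subseteq H_\eps$, and the events $\{\tau_n<\infty\}$ increase to $H_\eps$. The Markov property at $\tau_n$ yields
\[
(1-\eps)\,\PP_x(H_\eps)\le h_\mu(x)\le\PP_x(H_\eps).
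\]
So $h_\mu$ is a uniform limit of lower semicontinuous functions. If $\supp\mu\subseteq\Acc(x)$, then $\Acc(x)$ meets $O_\eps$, so $h_\mu(x)>0$. The converse holds because the path stays in $\Acc(x)$.

For large $n$, the events $\{\tau_n<\infty\}$ and $A_\mu$ differ by probability at most $2\eps$. For tangent type we have $k_\mu(X_{\tau_n})<\eps$. The Markov property at $\tau_n$ then gives the last claim for Lipschitz $f$ with $|f|\le 1$, up to an error $5\eps$. Let $\eps\to0$, and recall that such functions determine weak convergence.
\end{proof}

\begin{theorem}\label{thm:global}
There are at most countably many stable measures. For every $x$, $\PP_x$-almost surely, either the empirical measures converge to a stable measure, or none of their limit points has a stable measure as an atom of its ergodic decomposition.

Suppose that every ergodic measure is stable, and that the empirical measures are almost surely tight for every initial point. Then the functions $h_\mu$ are continuous and sum to $1$, and each compact set meets the supports of only finitely many ergodic measures. If all of them are of tangent type, then
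\[
p_t^x\longrightarrow\sum_\mu h_\mu(x)\,\mu\qquad\text{weakly, for every }x\in\R^N.
\]
\end{theorem}
\begin{proof}
The non-empty open sets $O_{1/2}$ attached to different stable measures are disjoint, so there are at most countably many. By L\'evy's zero--one law, $h_\mu(X_t)\to\mathbf 1_{A_\mu}$ along rational times. Outside $A_\mu$ the path therefore eventually avoids $O_{1/2}$, and every limit point gives this set mass zero. Since $\mu(O_{1/2})=1$, the first assertion follows.

Almost surely, all limit points of the empirical measures are invariant. This is the usual consequence of the Feller property and the martingale law of large numbers. Under the additional hypotheses we thus get $\sum_\mu h_\mu=1$. Each $h_\mu$ equals $1$ minus a lower semicontinuous function, so it is continuous, and it equals $1$ on $\supp\mu$. By Dini's theorem the series converges uniformly on compact sets, which gives the finiteness. The last claim follows from Theorem \ref{thm:basin}.
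\end{proof}

\begin{example}
Consider the system $dZ_t=-kZ_t\,dt+\sqrt2\,\zeta_t\circ dB_t$, $d\zeta_t=-\sin\zeta_t\,dt$ from \cite{CCDO}, for any $k>0$. Each line $\zeta=n\pi$ carries one ergodic measure. Its exponent $\lambda^\perp$ is $1$ for odd $n$, is $-1$ for even $n\ne0$, and is $-\min(1,k)$ for $n=0$. For even $n$, Theorem \ref{thm:basin} gives the basin $\{|\zeta-n\pi|<\pi\}$. This includes $n=0$, where the rank drops.
\end{example}

\begin{note}
We do not determine the basins of measures with $\lambda^\perp\ge0$. That problem contains the corresponding one for arbitrary ODEs, since the noise may vanish. The second alternative in Theorem \ref{thm:global} does occur: for the stable stochastic cycles of \cite{BRY}, the empirical measures have no limit. We also make no claim about rates of convergence or smoothness of densities.
\end{note}

\appendix
\section{Proofs}\label{app}

\subsection{Proofs of Section \ref{sec:geom} and Section \ref{sec:inv}}\label{app:geom}

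\begin{proof}[Proof of Proposition \ref{prop:disc}]
The proof is in three steps.

$\bullet$ \emph{Step 1: a family of graphs.} Choose smooth paths $e_1,\dots,e_r$ such that the derivatives $\partial_{e_j}\Phi_t(x,\omega_0)$ are independent. Put $\Psi(\omega,\xi)=\Phi_t(x,\omega+h_\xi)$, and choose a linear map $\Lambda:\R^N\to\R^r$ with $\Lambda\,\partial_\xi\Psi(\omega_0,0)=I$. By \ref{F3} and the inverse function theorem, there are a neighbourhood $\cU_0$ of $\omega_0$ and balls $Q\ni0$ and $O$ in $\R^r$ with the following property. For each $\omega\in\cU_0$, the map $\Lambda\Psi(\omega,\cdot)$ is a diffeomorphism of $Q$ onto a set containing $O$, and $\Lambda\Psi(\omega,0)\in O$. Let $\xi(\omega,\cdot)$ be its inverse and set
\[
\Gamma(\omega,v)=\Psi(\omega,\xi(\omega,v)),\qquad v\in O .
\]
Then $\Gamma$ is continuous and $\Lambda\Gamma(\omega,v)=v$. On $\cU_0\times Q$, the range of $\partial_\xi\Psi$ has dimension $r$ and lies in $J_tE_t(x,\omega+h_\xi)$. The latter space has dimension at most $\rho(x)=r$. So the two spaces coincide, and $\Lambda$ is injective on them.

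$\bullet$ \emph{Step 2: the graph does not depend on $\omega$.} Given smooth paths $u,u'$, let $u^s$ have the increments of $u$ on $[0,s]$ and those of $u'$ on $[s,t]$. By Chen's relation, if $u$ and $u'$ are within distance $\delta\le1$ of $\omega_0$, then every $u^s$ is within distance $C\delta$, with $C$ depending only on $\omega_0$. Choose an open neighbourhood $\cU\subseteq\cU_0$ of $\omega_0$ such that all these spliced paths lie in $\cU_0$ when $u,u'\in\cU$. The map $(s,\xi)\mapsto\Psi(u^s,\xi)$ is $C^1$, and
\[
\partial_s\Psi(u^s,\xi)=\sqrt2\,J_t\sum_iJ_s^{-1}V_i(\Phi_s)\,(\dot u^i_s-\dot u'^{\,i}_s)\ \in\ J_tE_t(x,u^s+h_\xi).
\]
Hence $\frac d{ds}\Gamma(u^s,v)$ lies in a space on which $\Lambda$ is injective. It is also annihilated by $\Lambda$, so it vanishes. Thus $\Gamma(u,\cdot)=\Gamma(u',\cdot)$. By density of smooth paths, $\Gamma(\omega,\cdot)=\Gamma(\omega_0,\cdot)$ for all $\omega\in\cU$. Put $D=\Gamma(\omega_0,O)$. Then ii) holds, and i) follows from $\Phi_t(x,\omega)=\Gamma(\omega,\Lambda\Psi(\omega,0))$.

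$\bullet$ \emph{Step 3: null sets.} Let $A\subseteq D$ be Borel. For each $\omega\in\cU$, the set $\{\xi\in Q:\Psi(\omega,\xi)\in A\}$ is Lebesgue-null if and only if $\vol_D(A)=0$. If $\vol_D(A)>0$, Fubini's theorem gives a $\xi$ with $\W(\Psi(\cdot,\xi)\in A)>0$. Then $p_t^x(A)>0$ by \ref{F2}. If $\vol_D(A)=0$, Fubini's theorem and \ref{F2} show that
\[
\W\{\omega\in\cU+h_\xi:\ \Phi_t(x,\omega)\in A\}=0\qquad\text{for a.e.\ }\xi\in Q.
\]
Take a sequence of such $\xi$ tending to $0$. The corresponding sets $\cU+h_\xi$ cover $\cU$, which proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Put $f^\omega=f(\Phi_t(\cdot,\omega))$, with value $0$ where the solution does not exist. Call $\omega$ \emph{complete} if $(z,\omega)\in\cD_t$ for $\mu$-a.e.\ $z$. Controls are complete, and so is $\W$-a.e.\ path. We claim that
\begin{equation}\label{L1}
\omega_n\to\omega\ \text{ with $\omega$ complete}\quad\Longrightarrow\quad f^{\omega_n}\to f^\omega\ \text{ in }L^1(\mu).
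\end{equation}
By \eqref{sat}, \eqref{discs} and dominated convergence, it is enough to prove the following. If $D$ is a disc issued from $x$ at time $T$, and $z\in D$ satisfies $(z,\omega)\in\cD_t$, then $f^{\omega_n}\to f^\omega$ in $L^1(\vol_D)$ on a neighbourhood of $z$.

Write $z=\Phi_T(x,\omega_0+h_\xi)$ as in Proposition \ref{prop:disc} ii). The pair $(x,(\omega_0+h_\xi)*\omega)$ is saturated; let $D'$ be a disc attached to it. The path $(\omega_0+h_{\xi'})*\omega_n$ is close to $(\omega_0+h_\xi)*\omega$ when $\xi'$ is close to $\xi$ and $n$ is large. So the maps $\Phi_t(\cdot,\omega_n)$ send a fixed neighbourhood of $z$ in $D$ into the \emph{same} manifold $D'$, which has the dimension of $D$. They are embeddings, and they converge in $C^1$ to the embedding $\Phi_t(\cdot,\omega)$. The convergence of $f^{\omega_n}$ is clear for continuous $f$. It extends to bounded Borel $f$ by approximation in $L^1(\vol_{D'})$, because the Jacobians are bounded below. This proves \eqref{L1}.

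Now $f(X_t)=f'(X_0)$ holds almost surely if and only if $f^\omega=f'$ in $L^1(\mu)$ for $\W$-a.e.\ $\omega$. The controls are dense in $\Omega_t$, and by \ref{F1} so is any set of full measure. The equivalence therefore follows from \eqref{L1}. For the last claim, take $f'=0$ and let $f$ be the indicator of a $\mu$-null set.
\end{proof}

\subsection{Proofs of Section \ref{sec:factor}}\label{app:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
$\bullet$ \emph{Proof of i).} Let $\cP_t^*$ be the adjoint in $L^2(\mu)$. The operators $\cP_t$ and $\cP_t^*$ give the conditional expectations of $f(X_0)$ given $X_{-t}$ and $X_t$. By Proposition \ref{prop:factor}, $L^2(\cI)$ is therefore the set of $f$ with $\|\cP_tf\|=\|\cP_t^*f\|=\|f\|$ for all $t$. For any $f$ and fixed $t$,
\[
\|\cP_t^*\cP_t\cP_sf-\cP_sf\|^2\le\|\cP_sf\|^2-\|\cP_{s+t}f\|^2\longrightarrow0\qquad\text{as }s\to\infty.
\]
Applying $\cP_t$, we also get $\cP_t\cP_t^*\cP_sf-\cP_sf\to0$. So all weak limit points of $\cP_sf$ lie in $L^2(\cI)$. If $f$ is orthogonal to $L^2(\cI)$, then so is $\cP_sf$, and hence $\cP_sf\to0$ weakly. Apply this to $f-\bar f\circ\pi$ and use \eqref{factor}.

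$\bullet$ \emph{Proof of ii).} Fix $T$ with $\eps_T<1$. For $\mu$-a.e.\ $x$, the map $\pi$ is $p_T^x$-a.e.\ constant. It is therefore $\vol_D$-a.e.\ constant on each disc $D$ issued from $x$ at time $T$. Almost every point for $q_T^x$ lies in a plaque inside such a disc, and $V_0$ is tangent to this plaque. For small $s$, the flow $\phi_s$ maps a neighbourhood of the point diffeomorphically into the plaque. Hence $q_T^x(\pi\circ\phi_s\ne\pi)\to0$ as $s\downarrow0$. Integrating in $x$ and using \eqref{factor}, we find $\nu\{\theta_sy=y\}>0$ for all small $s$. This set is invariant, so it has full measure. The flow is thus trivial and ergodic, and $Y$ is a point.

$\bullet$ \emph{Proof of iii).} Let $\hat\mu=\int\mu_y\otimes\mu_y\,\nu(dy)$. Let $\cN$ be the Borel set of pairs $(x,x')$ such that $\|p_n^x-p_n^{x'}\|<1$ for some integer $n$. We show that (B) holds if $\hat\mu(\cN)=0$ and that (A) holds otherwise. We use the following consequence of \eqref{discs}: if $\rho(x)=r$, then the restriction of $q_n^x$ to $\{\rho=r\}$ is carried by countably many leaves and has a density on each.

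\emph{Suppose that $\hat\mu(\cN)=0$.} For a.e.\ $y$ we have $\mu_y=\int p_n^x\,\mu_{\theta_{-n}y}(dx)$ for all $n$. By \eqref{sat} and Fatou's lemma, the total mass of $\int(p^x_n-q_n^x)\,\mu_{\theta_{-n}y}(dx)$ has lower limit $0$. Assume that such a $\mu_y$ charges a leaf $S$, which then has dimension $r$. For some $n$, the measure $\int q_n^x\,\mu_{\theta_{-n}y}(dx)$ also charges $S$. Let $q(x,z)$ be a jointly measurable density of $q_n^x$ on $S$. Then
\[
\iint\!\!\int_Sq(x,z)\,q(x',z)\,\vol_S(dz)\,\mu_{\theta_{-n}y}(dx)\,\mu_{\theta_{-n}y}(dx')=\int_S\Big(\int q(x,z)\,\mu_{\theta_{-n}y}(dx)\Big)^2\vol_S(dz)>0 .
\]
So $\mu_{\theta_{-n}y}\otimes\mu_{\theta_{-n}y}$ charges $\cN$, which happens only for a null set of $y$. Thus almost no $\mu_y$ charges a leaf. On the other hand, $p_n^x$ is carried by countably many leaves for $\mu$-a.e.\ $x$. This gives singularity at integer times, and hence at all times.

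\emph{Suppose that $\hat\mu(\cN)>0$.} Let $\mathsf d(x,x')$ be the decreasing limit of $\|p_t^x-p_t^{x'}\|$. Draw $y$ according to $\nu$. Given $y$, let $X,X'$ be independent copies of the two-sided stationary process conditioned on $\pi(X_0)=y$. By \eqref{factor} the pair is stationary, with marginal law $\hat\mu$. By convexity, $\mathsf d(X_t,X_t')$ is a bounded submartingale. Being stationary, it is constant:
\begin{equation}\label{dconst}
\mathsf d(X_t,X_t')=\mathsf d(X_0,X_0')\quad\text{a.s., for each }t\in\R.
\end{equation}
For bounded $f$ put $Kf(x)=\int\mathsf d(x,x')f(x')\,\mu_{\pi(x)}(dx')$. By \eqref{dconst},
\[
Kf(X_0)=\E\big[\mathsf d(X_t,X_t')f(X_0')\,\big|\,X\big].
\]
The right-hand side is a function of $X_t$ and of $y=\theta_{-t}\pi(X_t)$. So $Kf$ is $\cI$-measurable, by Proposition \ref{prop:factor}. Let $f$ run through a countable determining family. We find that, for $\mu_y\otimes\mu_y$-a.e.\ pair, $\mathsf d(x,x')$ does not depend on $x$. By symmetry it depends on $y$ alone. By \eqref{dconst} and ergodicity, it is $\hat\mu$-a.e.\ equal to a constant $c$.

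Pick $(x,x')\in\cN$ such that $\mathsf d(x,x')=c$ and such that $\mathsf d=c$ holds $p_n^x\otimes p_n^{x'}$-a.e.\ for all $n$. For some $n$ we can write $p_n^x-p_n^{x'}=\gamma(a-a')$, with $0\le\gamma<1$ and probability measures $a\ll p_n^x$, $a'\ll p_n^{x'}$. Then $c\le\gamma\iint\mathsf d\,da\,da'=\gamma c$, so $c=0$. It follows that, for $\mu$-a.e.\ $x$,
\[
\|p_t^x-\mu_{\pi(x)}\cP_t\|\le\int\|p_t^x-p_t^{x'}\|\,\mu_{\pi(x)}(dx')\longrightarrow0 .
\]
Together with \eqref{sat}, this gives $\iint\|q_n^x-\mu_y\|\,\mu_{\theta_{-n}y}(dx)\,\nu(dy)\to0$. So almost every $\mu_y$ is a limit in total variation of measures $q_n^x$ with $\rho(x)=r$. As $\mu_y$ lives on $\{\rho=r\}$, it is carried by countably many leaves and has a density on each.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
Assume (a). Tightness is clear, and $\mu$ is the only invariant measure. If $m$ has a Lebesgue density, then so does $m\cP_t$, because the maps $\Phi_t(\cdot,\omega)$ are local diffeomorphisms. Hence $\mu$ has a Lebesgue density. By Corollary \ref{cor:harris} it is carried by a leaf, which must have dimension $N$. Any point $z$ of this leaf in $\supp\mu$ satisfies (b).

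Assume (b). By tightness there is an ergodic measure $\mu$. Its support contains $\Acc(x)$ for each of its points $x$, so $z\in\supp\mu$. As $\{\rho=N\}$ is open, $r=N$. Leaves of dimension $N$ are disjoint open sets, so one of them is charged. By Corollary \ref{cor:harris}, the set $H=\{x:\|p_t^x-\mu\|\to0\}$ has full $\mu$-measure.

Let $(z,\omega_0)\in\cD_t$ be saturated. Since the rank is $N$, Steps 1 and 3 in the proof of Proposition \ref{prop:disc} apply uniformly to all initial points $y$ in a neighbourhood $O$ of $z$. They give a fixed open ball $D$ and a fixed $\cU$ for which i) and iii) of that proposition hold. Some $y\in O$ has $p_t^y(H)=1$, so $D\setminus H$ is Lebesgue-null. Hence $p_t^y(H)\ge\W(\cU)>0$ for \emph{all} $y\in O$.

Now start from any $x$. By tightness, the path almost surely returns to some compact set at arbitrarily late times. On each compact set, the probability of reaching $O$ within a suitable bounded time is bounded below, by semicontinuity. The conditional Borel--Cantelli lemma shows that the path is in $H$ at a finite stopping time. Therefore $x\in H$.
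\end{proof}

\subsection{Proofs of Section \ref{sec:basins}}\label{app:basin}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We cut time into long blocks. On most blocks, a small change of the noise and of the length of the block cancels the part of $y-x$ that lies along $\Delta_0$. The remaining part contracts.

$\bullet$ \emph{Step 1: blocks.} Fix an integer $T\ge1$. A block is a pair $w=(a,\omega)$, where $a$ is uniform on $(T,T+1)$ and $\omega\in\Omega_1$ is an independent Brownian rough path. Let $F(x,w)$ be the solution at time $1$ of
\[
dx_s=aV_0(x_s)\,ds+\sqrt{2a}\sum_iV_i(x_s)\,d\omega^i_s ,\qquad x_0=x.
\]
By Brownian scaling, this is the SDE \eqref{SDE} run for time $a$, and a sequence of independent blocks $w_k$ produces the diffusion. Write $J=\partial_xF$ and $L=L_a$. Let $x_{k+1}=F(x_k,w_k)$ with $x_0\sim\mu$. The sequence $(x_k,w_k)$ is stationary. It is also ergodic: an indicator fixed by $\int_T^{T+1}\cP_a\,da$ is fixed by $\cP_a$ for all $a\in[T,T+1]$, and hence by every $\cP_s$.

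Fix $\kappa>0$ with $\lambda^\perp(\mu)<-2\kappa$. By submultiplicativity, $\log L$ is dominated by a sum of $T+1$ variables distributed as $\log L_1$. So the variables $T^{-1}\log(2L)$, $T\ge1$, are uniformly integrable. Hence there is $\eps_0>0$, independent of $T$, such that for any event $\cG$ of probability greater than $1-\eps_0$,
\begin{equation}\label{mult}
m:=e^{-\kappa T}\mathbf 1_{\cG}+2L\,\mathbf 1_{\cG^c}\qquad\text{satisfies}\qquad\E\log m<0 .
\end{equation}

$\bullet$ \emph{Step 2: good blocks.} Let $(e_j)$ be an orthonormal basis of the Cameron--Martin space consisting of smooth paths. Write $\omega=\omega'+\sum_{j\le n}\xi_je_j$, where $\xi$ is standard Gaussian in $\R^n$ and independent of $\omega'$. For transverse type put $\eta=(a,\xi)$. For tangent type put $\eta=\xi$, and regard $a$ as part of $\omega'$. Let $M=\partial_\eta F$.

If the block is saturated, then by \eqref{duhamel} and Lemma \ref{lem:basic} ii) the range of $\partial_\xi F$ almost surely equals $\Delta(F)$ for large $n$. For smooth $\omega$,
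\[
J^{-1}\partial_aF=\int_0^1J_s^{-1}\Big(V_0(x_s)\,ds+\frac1{\sqrt{2a}}\sum_iV_i(x_s)\,d\omega^i_s\Big)\ \in\ V_0(x)+\Delta(x),
\]
by Lemma \ref{lem:basic} iii). The inclusion extends to all $\omega$ by continuity. By \eqref{transport}, $\partial_aF\in V_0(F)+\Delta(F)$ almost surely. So, for either type, the range of $M$ is $\Delta_0(F)$ on saturated blocks once $n$ is large. In that case $\beta(MM^*+\beta)^{-1}\to\Pi(F)$ as $\beta\downarrow0$.

Using \eqref{sat} and the definition of $\lambda^\perp$, choose $T$ so large that, with probability greater than $1-\eps_0$, the block is saturated and $\|\Pi(F)J\|\le\frac14e^{-\kappa T}$. Then choose $n$ large and $\beta>0$ small, so that
\begin{equation}\label{good}
\|\beta(MM^*+\beta)^{-1}J\|\le\tfrac12e^{-\kappa T}
\end{equation}
holds with probability greater than $1-\eps_0$. Let $\cG$ be a compact set of triples $(x,\omega',\eta)$, of probability greater than $1-\eps_0$, on which the solution exists and \eqref{good} holds. Define $m$ by \eqref{mult}.

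$\bullet$ \emph{Step 3: the correction on one block.} Choose $\delta>0$ such that the closed $2\delta$-neighbourhood of $\cG$ in the variables $x$ and $\eta$ is a compact set on which the solution exists and $T<a<T+1$. On this set, the first two derivatives of the solution in $(x,\eta)$ are bounded. Let $\cG_{x,\omega'}$ be the section of $\cG$, and put $\chi=\max\{0,1-\operatorname{dist}(\eta,\cG_{x,\omega'})/\delta\}$. Given $y$, define
\[
\tilde\eta=\eta-\chi\,M^*(MM^*+\beta)^{-1}J\,(y-x),
\]
and let $\tilde w$ be the block with $\tilde\eta$ in place of $\eta$. We claim that there are $C$ and $\delta_0\in(0,1)$ such that, for $|y-x|\le\delta_0$:
\begin{enumerate}[(a)]
\item for fixed $x$ and $y$, the laws of $\tilde w$ and $w$ are within $C|y-x|$ in total variation;
\item if also $|y-x|<1/L$, then $|F(y,\tilde w)-F(x,w)|\le m|y-x|$. Moreover $|\tilde a-a|\le C|y-x|$, and the two paths, parametrised by $[0,1]$, stay within $(C+L)|y-x|$ of each other.
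\end{enumerate}

For fixed $x,y,\omega'$, the map $\eta\mapsto\tilde\eta-\eta$ has size and Lipschitz constant $O(|y-x|)$. It vanishes outside a fixed compact set, near which the density of $\eta$ is smooth. So $\eta\mapsto\tilde\eta$ is a bi-Lipschitz bijection with Jacobian $1+O(|y-x|)$, and (a) follows by a change of variables.

If $\chi=0$, then (b) follows from the definition of $L$. If $\chi>0$, Taylor's formula gives
\[
F(y,\tilde w)-F(x,w)=\big(I-\chi MM^*(MM^*+\beta)^{-1}\big)J(y-x)+O(|y-x|^2).
\]
The matrix in brackets has norm at most $1$, and on $\cG$ it equals $\beta(MM^*+\beta)^{-1}$. Take $\delta_0$ so small that the error is at most $\frac12e^{-\kappa T}|y-x|$. The first bound in (b) then follows from \eqref{good} on $\cG$, and from $\|J\|\le L$ off $\cG$. The other bounds follow from the boundedness of the derivatives.

$\bullet$ \emph{Step 4: iteration.} Let $m_k$ and $L^{(k)}$ be the values of $m$ and $L$ on the $k$-th block. By \eqref{mult} and Birkhoff's theorem,
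\[
\Sigma:=\sum_{k\ge0}L^{(k)}\prod_{j<k}m_j<\infty\qquad\text{a.s.}
\]
For $\mu$-a.e.\ $x$, both this and $A_\mu$ hold almost surely when $x_0=x$. Fix such an $x$ in $\supp\mu$, a point $y$ and $\eps\in(0,\delta_0)$. Define $y_0=y$, $y_{k+1}=F(y_k,\tilde w_k)$ and $\ell_k=|y_k-x_k|$, with $\ell_k=\infty$ after an explosion. Here $\tilde w_k$ is the correction of $w_k$ for the pair $(x_k,y_k)$ if $\ell_0+\dots+\ell_k\le\eps$, and $\tilde w_k=w_k$ otherwise.

This rule depends only on the earlier blocks. By (a), the laws of $(\tilde w_0,\dots,\tilde w_k,w_{k+1},\dots)$ and $(\tilde w_0,\dots,\tilde w_{k-1},w_k,\dots)$ differ by at most $C\,\E[\ell_k;\ \ell_0+\dots+\ell_k\le\eps]$. Summing over $k$, the law of the whole sequence $(\tilde w_k)$ is within $C\eps$ of that of $(w_k)$. So the path $\tilde X$ driven by $(\tilde w_k)$ from $y$ has a law within $C\eps$ of $\PP_y$.

On the event $\{|y-x|\,\Sigma<\eps\}$, induction on (b) shows that the correction is never switched off and that $\ell_k\le|y-x|\prod_{j<k}m_j$. The distance between the two paths on the $k$-th block then tends to $0$, and the differences of the block lengths are summable. Hence $\tilde X$ and $X$ have the same limiting time averages of bounded Lipschitz functions, and
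\[
h_\mu(y)\ge\PP_x(|y-x|\,\Sigma<\eps)-C\eps .
\]
Letting $y\to x$ and then $\eps\to0$ proves the first claim.

For tangent type the block lengths are not altered, so $|\tilde X_t-X_t|\to0$ on the same event. For Lipschitz $f$ with $|f|\le1$, this gives
\[
\limsup_{t\to\infty}|\cP_tf(y)-\cP_tf(x)|\le2C\eps+2\,\PP_x(|y-x|\,\Sigma\ge\eps).
\]
By Theorem \ref{thm:conv} i) and ii), the $\mu$-average of $\cP_tf$ over any ball centred at $x$ tends to $\int f\,d\mu$. Averaging the last inequality over small balls gives $k_\mu(x)=0$. The same inequality then gives $k_\mu(y)\to0$ as $y\to x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKSS} A. Agrachev, S. Kuksin, A. Sarychev and A. Shirikyan, On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).
\bibitem{AK} L. Arnold and W. Kliemann, On unique ergodicity for degenerate diffusions, \emph{Stochastics} 21 (1987).
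\bibitem{BRY} Y. Bakhtin, R. Raqu\'epas and L.-S. Young, Random attractors and nonergodic attractors for diffusions with degeneracies, arXiv:2508.20968.
\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Non-uniqueness of stationary measures for stochastic systems with almost surely invariant manifolds, arXiv:2505.22903.
\bibitem{Ben} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.
\bibitem{CCDO} T. Cass, D. Crisan, P. Dobson and M. Ottobre, Long-time behaviour of degenerate diffusions: UFG-type SDEs and time-inhomogeneous hypoelliptic processes, \emph{Electron. J. Probab.} 26 (2021); arXiv:1805.01350.
\bibitem{DK} B. Deroin and V. Kleptsyn, Random conformal dynamical systems, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem{Fog} S. R. Foguel, Powers of a contraction in Hilbert space, \emph{Pacific J. Math.} 13 (1963).
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
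\bibitem{Gar} L. Garnett, Foliations, the ergodic theorem and Brownian motion, \emph{J. Funct. Anal.} 51 (1983).
\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).
\bibitem{HN} A. Hening and D. H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{IK} K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974).
\bibitem{Kai} V. A. Kaimanovich, Brownian motion on foliations: entropy, invariant measures, mixing, \emph{Funct. Anal. Appl.} 22 (1988).
\bibitem{Kli} W. Kliemann, Recurrence and invariant measures for degenerate diffusions, \emph{Ann. Probab.} 15 (1987).
\bibitem{Kre} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, \emph{SIAM J. Control} 12 (1974).
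\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{LJ} Y. Le Jan, \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
\bibitem{Mac} G. W. Mackey, Point realizations of transformation groups, \emph{Illinois J. Math.} 6 (1962).
\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PR} S. Punshon-Smith and T. Rosati, Unique ergodicity of projective cocycles over the 2D stochastic Navier--Stokes equations, arXiv:2609.01697.
\bibitem{Shi} A. Shirikyan, Controllability implies mixing I. Convergence in the total variation metric, \emph{Russian Math. Surveys} 72 (2017); arXiv:1803.01892.
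\bibitem{Sus} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973).
\bibitem{TvH} X. T. Tong and R. van Handel, Conditional ergodicity in infinite dimension, \emph{Ann. Probab.} 42 (2014).
\end{thebibliography}

\end{document}
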